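\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\bF}{\mathbf{F}}
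\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Particle derivation of non-local models with anomalous diffusion beyond the moderate regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ particles driven by independent $\sigma$-stable processes and interacting through a singular kernel mollified at scale $N^{-\beta}$. Olivera and Simon obtained a rate of convergence to the limiting non-local equation for $\sigma\in(1,2)$, small $\beta$ and a truncated drift. For odd kernels, we prove convergence to smooth solutions at a polynomial rate for \emph{every} $\beta\in(0,\infty]$, without truncation, in the whole subcritical range of $\sigma\in(0,2)$. No sign condition or energy structure is needed. This covers the fractional Keller--Segel model in every dimension $d\ge2$ with arbitrarily small mollification, and the unmollified point vortex systems of the subcritical SQG and $2d$ fractional Navier--Stokes equations. For the mollified empirical measure in Bessel potential spaces, we find the optimal exponent and the exact range of $\beta$. The main tool is a modified empirical measure in which close particles are replaced by their centre of mass.
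\end{abstract}

\noindent{\bf MSC2020 subject classification:} 60K35, 60H10, 60G52, 35R11.

\section{Introduction}

This paper concerns the particle approximation of the equation
\begin{equation}\label{eq:PDE}
\partial_tu-\cL u+\dv\big(uK(u)\big)=0\qquad\text{on }[0,T]\times\RR^d,
\end{equation}
where $\cL$ generates a symmetric $\sigma$-stable process and $K$ is a vector-valued Fourier multiplier of order $\eta$. The kernel of $K$ is thus allowed a singularity of size $|x|^{-d-\eta}$. The Newton and Biot--Savart kernels have $\eta=-1$, and the surface quasi-geostrophic (SQG) kernel has $\eta=0$. We work in the \emph{subcritical} range $0\le1+\eta<\sigma<2$.

The particles solve
\begin{equation}\label{eq:IPS}
\dd X^{i,N}_t=\frac1N\sum_{l=1}^NK(V^N)\big(X^{i,N}_t-X^{l,N}_t\big)\,\dd t+\dd L^i_t,\qquad i=1,\dots,N,
\end{equation}
where the $L^i$ are independent L\'evy processes with generator $\cL$, and $V^N(x)=N^{d\beta}V(N^\beta x)$ is a mollifier. We write
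\[
\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{X^{i,N}_t},\qquad u^N_t:=V^N*\mu^N_t.
\]
The interaction is \emph{moderate} when $\beta<1/d$, that is, when the mollifier averages over many particles.

Olivera and Simon \cite[Theorem 2.6]{OS} treat $\sigma\in(1,2)$, after composing the drift with a bounded cut-off function. They estimate $\sup_t\EE\|u^N_t-u_t\|_{\alpha,p}$, in the Bessel space $\HH^\alpha_p$, by the initial error plus $N^{-\varrho_{\rm OS}}$, where
\begin{equation}\label{eq:OS}
\varrho_{\rm OS}=\min\Big\{\beta\Big(\lambda-\frac dp\Big),\ \frac12-\beta\Big(\alpha+d-\frac dp+\delta_0\Big)\Big\}.
\end{equation}
Here $p>2$, $d/p<\lambda\le\alpha<\sigma-1$ and $\delta_0>1-\sigma/2$. In particular $\beta$ must be smaller than $1/(2d)$. We improve this result in three ways.
\begin{itemize}
\item For odd kernels, smooth solutions and independent initial positions, \emph{no restriction on $\beta$ and no cut-off are needed}. The measure $\mu^N$ converges at a polynomial rate for all $\beta\in(0,\infty]$, where $\beta=\infty$ is the singular system itself. Indices $\sigma\le1$ are included. See Theorem \ref{th:main}(i).
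\item In the same setting, and also for the Burgers equation, $u^N$ converges in $\HH^\alpha_p$ with exponent $\min\{2\beta,\frac12-\beta(\alpha+\frac d2)\}$, up to an arbitrarily small loss. The estimate holds for all moments, with the supremum in time inside the expectation, and the exponent is optimal. See Theorem \ref{th:main}(ii) and Proposition \ref{prop:lower}.
\item Under the hypotheses of \cite{OS}, which allow rough solutions and dependent initial positions, the second exponent in \eqref{eq:OS} can be raised to $\frac12-\beta(\alpha+\frac d2)$. See Theorem \ref{th:rough}.
\end{itemize}

The first point is the main one, and it rests on the following idea. Two particles at distance $R$ move each other at speed $N^{-1}R^{-d-\eta}$, while the noise crosses this distance at speed $R^{1-\sigma}$. By subcriticality, the interaction wins only at distances much smaller than the typical spacing $N^{-1/d}$. We make no attempt to control the motion at such distances. An odd force does not move the centre of mass of a pair, so we replace each small cluster by its centre of mass. This can be done smoothly, in such a way that the forces between very close particles cancel \emph{exactly} in It\^o's formula. The price is an error of order $R^{2-\sigma}$, which is small because $\sigma<2$. A Lyapunov functional controls the modified measure at all scales down to almost $N^{-1/d}$, and this in turn bounds the number of particles in a cluster.

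\subsection*{Related works}

Moderate interactions were introduced by Oelschl\"ager \cite{Oel}. The semigroup method of \cite{FLO} led to rates for singular kernels in \cite{ORT} for Brownian noise, and in \cite{OS} for stable noise. Hao, Jabir, Menozzi, R\"ockner and Zhang \cite{HJMRZ} treat kinetic systems with Besov kernels and $\sigma\in(1,2]$. They need no cut-off, but they keep an upper bound on the mollification exponent. For Brownian particles and small kernels in $\LL^k$, $k>d$, Cazacu, Richard and Toma\v{s}evi\'c \cite{CRT} reach the exponent $\min\{\beta,\frac12-\frac{d\beta}2\}$, up to a small loss, in a Lebesgue norm and uniformly in time. They also treat the unmollified system. The Newton, Biot--Savart and SQG kernels are too singular for that class. Kim and Park \cite{KP} cover the full moderate regime for the porous medium equation.

For unmollified systems with Brownian noise or no noise, entropy and modulated energy methods apply under structural or size conditions on the force \cite{FHM,JW,Ser,BJW,RS}. Nguyen and Serfaty \cite{NS} study singular, almost antisymmetric forces through a multiscale mollification metric, and our functional is close in spirit to theirs. With stable noise, Huang and Liu \cite{HL} derive the fractional Keller--Segel equation from a regularised system. Salem \cite{Sal} works without regularisation in the plane, for $\sigma\in(1,2)$ and forces no more singular than $|x|^{1-\sigma}$, which excludes the Newtonian force. We know of no earlier result for stable noise that covers Newtonian attraction or the SQG kernel for all $\beta$.

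The smoothed cluster decomposition is adapted from Graf's construction in $N$-body scattering \cite{Graf}. We need constants that are polynomial in the cluster size. For this reason we use the penalised $k$-means cost of \cite{KJ} and Hartigan's exchange argument \cite{Har}. We also use paraproduct and commutator estimates \cite{BCD}, and the symmetrisation of odd kernels familiar from the $2d$ Euler equation \cite{Sch}.

\subsection*{Outline of the paper}

Section \ref{sec:results} contains the hypotheses, the results and the examples. Section \ref{sec:prelim} collects some analytic tools and constructs the clustered measure. Theorem \ref{th:main} is proved in Section \ref{sec:proof1}, Theorem \ref{th:rough} in Section \ref{sec:proof2}, and the two propositions in Section \ref{sec:proof3}. Appendix \ref{sec:app} proves two intermediate lemmas.

\section{Main results and examples of applications}\label{sec:results}

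\subsection{Some notations}

\begin{itemize}
\item The norm of $\LL^q(\RR^d)$ is $\|\cdot\|_q$, and that of $\HH^\alpha_p$ is $\|f\|_{\alpha,p}=\|(1-\Delta)^{\alpha/2}f\|_p$.
\item We fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. We set $S_j=\chi(2^{-j}D)$ for $j\ge0$ and $S_j=0$ for $j<0$. The block $\Delta_j=S_j-S_{j-1}$ has convolution kernel $\phi_j$. We also set $\widetilde\Delta_j=S_{j+2}-S_{j-3}$, so that $\widetilde\Delta_j\Delta_j=\Delta_j$. Bernstein's inequalities \cite[Lemma 2.1]{BCD} are used freely.
\item We put $\Theta_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. For every integer $s\ge0$,
\begin{equation}\label{eq:bump}
\sup_{|h|\le2^{1-j}}(1+2^j|x|)\,|\nabla^s\phi_j(x+h)|\le C2^{js}\Theta_j(x).
\end{equation}
\item Constants $c,C>0$ never depend on $N$, on a frequency index or on a particle configuration. An estimate containing the exponent $M$ holds for every $M$, with a constant depending on $M$.
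\end{itemize}

\subsection{Setting and hypotheses}

Throughout, $\Pi$ is a symmetric $\sigma$-stable L\'evy measure with $\sigma\in(0,2)$, and
\[
\cL\varphi(x)=\frac12\int\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)\Pi(\dd z).
\]
As in \cite{OS}, we assume that $\psi(\xi):=\int(1-\cos\xi\cdot z)\Pi(\dd z)\ge c|\xi|^\sigma$. The process $(L^1,\dots,L^N)$ is a L\'evy process for a filtration $(\mathcal F_t)$ satisfying the usual conditions, and the initial positions are $\mathcal F_0$-measurable.

\begin{assumption}\label{ass:main}
\leavevmode
\begin{enumerate}
\item \emph{(Mollifier)} $V\in C_0^\infty(\RR^d)$ is an even probability density.
\item \emph{(Operator)} $K$ maps real functions to real vector fields. It is a Fourier multiplier whose symbol satisfies $|\nabla^s\mathfrak m(\xi)|\le C_s|\xi|^{\eta-s}$ for all $s\ge0$ and $\xi\ne0$, where $-1\le\eta<\sigma-1$. One of the following holds.

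\emph{\textbf{Case A.}} $d\ge2$, $\mathfrak m$ is odd, and $0<\beta\le\infty$.

\emph{\textbf{Case B.}} $d\ge1$, $\eta=0$, and $0<\beta<1/d$.
\item \emph{(Solution)} $u$ solves \eqref{eq:PDE}, belongs to $C([0,T];\HH^s_2)$ for every $s$, and each $u_t$ is a probability density.
\item \emph{(Initial condition)} The $X_0^{i,N}$ are independent with density $u_0$.
\end{enumerate}
\end{assumption}

For $\beta<\infty$ the drift in \eqref{eq:IPS} is bounded and Lipschitz, so there is a unique strong solution. For $\beta=\infty$ we set $V^N=\delta_0$, and $K(V^N)$ means the kernel $k$ of $K$ away from the origin, with $k(0)=0$. We then consider any adapted c\`adl\`ag solution such that $\int_0^T|k(X^{i,N}_t-X^{l,N}_t)|\dd t<\infty$ almost surely for all $i,l$.

Our second set of hypotheses is that of \cite{OS}, without its restriction on $\beta$.

\begin{assumption}\label{ass:rough}
Let $\sigma\in(1,2)$, $p>2$ and $d/p<\lambda\le\alpha<\sigma-1$.
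\begin{enumerate}
\item $V\in C_0^\infty(\RR^d)$ is a probability density, and $\sup_N\EE\|u_0^N\|_{\alpha,p}^2<\infty$.
\item $K$ is linear, commutes with translations, and is bounded from $\cX$ to $\HH^\lambda_p$, in one of the following settings.

\emph{\textbf{Case 1.}} $\cX=\HH^\alpha_p$. We put $\|f\|_{\tX}=\|f\|_{\alpha,p}$.

\emph{\textbf{Case 2.}} $\cX=\LL^1\cap\LL^p$ and $\|\nabla Kf\|_p\le C\|f\|_p$. We put $\|f\|_{\tX}=\|f\|_{\alpha,p}+\|Kf\|_p$.
\item $u\in C([0,T];\cX)$ is a mild solution of \eqref{eq:PDE}. The particles solve \eqref{eq:IPS} with the drift composed with a bounded Lipschitz map $\bF:\RR^d\to\RR^d$ such that $\bF(K(u))=K(u)$.
\end{enumerate}
\end{assumption}

\subsection{Statement of the results}

Under Assumption \ref{ass:main}, define
\begin{equation}\label{eq:gamma}
a:=d+\eta,\qquad\beta_*:=\frac1{a+1-\sigma},\qquad
\gamma:=\begin{cases}1-(a-1)\min\{\beta,\beta_*\}&\text{in Case A},\\1-d\beta&\text{in Case B}.\end{cases}
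\end{equation}
Then $a\ge\max\{1,d/2\}$, $\beta_*>1/d$ and $\gamma>0$. In Case A we have $\gamma\ge(2-\sigma)\beta_*$, with equality when $\beta\ge\beta_*$.

\begin{theorem}\label{th:main}
Let Assumption \ref{ass:main} hold, and let $n\ge1$ and $\zeta>0$.
\begin{enumerate}
\item[(i)] For every $s>d/2$ there is $C$ such that, for all $N$,
\[
\EE\Big[\sup_{t\le T}\|\mu^N_t-u_t\|_{-s,2}^n\Big]^{1/n}\le CN^{-\varrho+\zeta},\qquad\varrho:=\min\Big\{\frac12,\ 2\beta,\ \gamma\Big\}.
\]
In Case A, the same $C$ works for all $\beta\in[\beta_*,\infty]$, and for these values
\[
\varrho=\min\Big\{\frac12,\ \frac{2-\sigma}{d+\eta+1-\sigma}\Big\}.
\]
\item[(ii)] Let $\alpha\ge0$, $p\in[2,\infty)$ and $\beta<1/(d+2\alpha)$. There is $C$ such that, for all $N$,
\[
\EE\Big[\sup_{t\le T}\|u^N_t-u_t\|_{\alpha,p}^n\Big]^{1/n}\le CN^{-\varrho_\alpha+\zeta},\qquad\varrho_\alpha:=\min\Big\{2\beta,\ \frac12-\beta\Big(\alpha+\frac d2\Big)\Big\}.
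\]
\end{enumerate}
\end{theorem}

Neither the exponent nor the range of $\beta$ in (ii) can be improved.

\begin{proposition}\label{prop:lower}
Let $V$, $u_0$ and the initial positions be as in Assumption \ref{ass:main}, and let $\alpha\ge0$, $p\in[2,\infty)$. If $\beta\le1/d$, then $\EE\|u_0^N-u_0\|_{\alpha,p}\ge cN^{-\varrho_\alpha}$ for large $N$. If $1/d<\beta<\infty$, this expectation tends to infinity.
\end{proposition}

For point vortices, the system with $\beta=\infty$ is well defined.

\begin{proposition}\label{prop:vortex}
Let $d=2$ and $K=\nabla^\perp(-\Delta)^{(\eta-1)/2}$ with $-1\le\eta<1$. Suppose that the initial positions are independent with a common bounded density. Then \eqref{eq:IPS} with $\beta=\infty$ has a global strong solution without collisions.
\end{proposition}

The last result improves \eqref{eq:OS} in its original setting, since $d/2<d-d/p+\delta_0$.

\begin{theorem}\label{th:rough}
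Let Assumption \ref{ass:rough} hold and let $0<\beta<1/(d+2\alpha)$. Then
\[
\sup_{t\le T}\EE\|u_t^N-u_t\|_{\tX}\le C\,\EE\|u_0^N-u_0\|_{\tX}+CN^{-\beta(\lambda-d/p)}+CN^{-\frac12+\beta(\alpha+\frac d2)}.
\]
\end{theorem}

\begin{remark}
The exponent in Theorem \ref{th:main}(i) is optimal whenever it equals $1/2$, because $\EE\|\mu_0^N-u_0\|_{-s,2}^2=c/N$. We do not claim that $\gamma$ is optimal. For attractive kernels we do not prove that the system with $\beta=\infty$ has a solution. The theorem applies to any such solution, and unconditionally to every positive mollification length, however small.
\end{remark}

\subsection{Examples of applications}

In each example, $[0,T]$ is any interval on which the solution is smooth.
\begin{enumerate}
\item \textsc{$2d$ SQG equation.} The operator $K=\nabla^\perp(-\Delta)^{-1/2}$ falls under Case A for $\sigma\in(1,2)$. We get $\varrho=1/2$ for $\beta\in[\frac14,\frac12]$, and $\varrho=\frac{2-\sigma}{3-\sigma}$ for unmollified vortices. In $\HH^\alpha_p$ with $\alpha<1$, the choice $\beta=1/(6+2\alpha)$ gives $\varrho_\alpha=1/(3+\alpha)>1/4$. The exponent \eqref{eq:OS} is always below $1/8$ here.
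\item \textsc{Turbulence model.} For $K=\nabla^\perp(-\Delta)^{(\eta-1)/2}$ and $-1\le\eta<\sigma-1$, unmollified vortices converge with $\varrho=\min\{\frac12,\frac{2-\sigma}{3+\eta-\sigma}\}$.
\item \textsc{Burgers equation.} For $d=1$, $K(u)=u$ and $\sigma\in(1,2)$, Case B covers the full moderate regime $\beta<1$. We get $\varrho=1/2$ for $\beta\in[\frac14,\frac12]$.
\item \textsc{Keller--Segel models.} Let $d\ge2$ and let $K$ be any multiple of $\nabla(-\Delta)^{-1}$. Case A holds for all $\sigma\in(0,2)$, and $\varrho=\min\{\frac12,\frac{2-\sigma}{d-\sigma}\}$ for all $\beta\ge1/(d-\sigma)$.
\item \textsc{$2d$ Navier--Stokes equation.} For $K=\nabla^\perp\Delta^{-1}$ we have $\gamma=1$. The optimal exponent $\varrho=1/2$ holds for all $\sigma\in(0,2)$ and all $\beta\in[\frac14,\infty]$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

From now on $\eps:=N^{-\beta}\in[0,1]$, with $\eps=0$ if $\beta=\infty$.

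\subsection{Symmetric stable processes}

By scaling,
\begin{equation}\label{eq:levy}
\int\min\{1,|z|/h\}^2\,\Pi(\dd z)=Ch^{-\sigma},\qquad h>0.
\end{equation}
In particular $\|\cL\Delta_jf\|_q\le C2^{j\sigma}\|\Delta_jf\|_q$. The next inequality is known \cite{CMZ,CZZ}. We include the short proof for even exponents.

\begin{lemma}\label{lem:bern}
Let $q\ge2$ be an even integer. If $f\in\LL^2$ is real and has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then $\int f^{q-1}\cL f\le-c2^{j\sigma}\|f\|_q^q$.
\end{lemma}

\begin{proof}
Let $F=f^{q/2}$. The Cauchy--Schwarz inequality gives $(x^{q/2}-y^{q/2})^2\le C(x-y)(x^{q-1}-y^{q-1})$ for real $x,y$. Since $F$ has spectrum in $\{|\xi|\le q2^j\}$,
\[
-\int f^{q-1}\cL f\ge c\iint\big(F(x+z)-F(x)\big)^2\Pi(\dd z)\dd x\ge c\int\psi|\widehat F|^2\ge c2^{j(\sigma-2)}\|\nabla F\|_2^2.
\]
Write $f=\dv g$ with $g=\nabla\Delta^{-1}f$, so that $\|g\|_q\le C2^{-j}\|f\|_q$. Then
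\[
\|f\|_q^q=-(q-1)\int f^{q-2}\nabla f\cdot g\le C2^{-j}\|\nabla F\|_2\|f\|_q^{q/2},
\]
and the claim follows.
\end{proof}

\subsection{Decomposition of the kernel}

Under Assumption \ref{ass:main}, let $k_n:=K(\phi_n*V^N)$. Its symbol is $\mathfrak m(\xi)\widehat V(\eps\xi)\widehat\phi_n(\xi)$. Integration by parts gives, uniformly in $\eps\in[0,1]$,
\begin{equation}\label{eq:kn}
\begin{aligned}
|\nabla^sk_n(x)|&\le C2^{n(a+s)}(1+2^n\eps)^{-M}(1+2^n|x|)^{-M},\qquad n\ge1,\\
|\nabla^sk_0(x)|&\le C(1+|x|)^{-a-s}.
\end{aligned}
\end{equation}
For the second line, decompose the symbol dyadically near $0$ and sum the bounds of the first line over $n\le0$. For $n\ge1$ we also have $\|k_n*f\|_q\le C2^{n\eta}\|\Delta_nf\|_q$. In Case A each $k_n$ is odd. In all cases $K(V^N)=\sum_{n\ge0}k_n$ at every point.

\subsection{The clustered empirical measure}\label{sec:cluster}

Fix a length $R>0$ and an integer $m\ge1$, and put $r:=R/(50m^2)$. Let $A\subset\{1,\dots,N\}$ and $\by\in(\RR^d)^A$. For $I\subset A$, let $y_I$ be the barycentre of $(y_i)_{i\in I}$. The cost of a partition $\mathcal P$ of $A$ is
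\begin{equation}\label{eq:cost}
\sum_{I\in\mathcal P}\Big(R^2+\sum_{i\in I}|y_i-y_I|^2\Big)=\sum_{i\in A}|y_i|^2+\sum_{I\in\mathcal P}\big(R^2-|I|\,|y_I|^2\big).
\end{equation}
For $i\ne l$, the product $y_i\cdot y_l$ appears in this polynomial exactly when $i$ and $l$ are in the same block. Distinct partitions therefore give distinct polynomials, and the minimising partition $\mathcal P(\by)$ is unique for almost every $\by$.

Let $\xi_1,\dots,\xi_N$ be auxiliary independent variables with a fixed smooth even density supported in $B(0,1)$. For a configuration $\bx$, define
\[
\mu^A_\bx:=\frac1N\sum_{i\in A}\delta_{x_i},\qquad
\pi^A_\by:=\frac1N\sum_{I\in\mathcal P(\by)}|I|\,\delta_{y_I},\qquad
\nu^A_\bx:=\EE_\xi\big[\pi^A_{\bx+r\xi}\big],\qquad
\fc^A_\bx:=\nu^A_\bx-\mu^A_\bx.
\]
We omit $A$ when $A=\{1,\dots,N\}$, and we write $\nabla_i$ for the gradient in $x_i$. Being a convolution in $\bx$, the measure $\nu^A_\bx$ depends smoothly on $\bx$, with bounded derivatives for fixed $N$. Translating all the $x_i$ by one vector translates $\nu^A_\bx$ by that vector.

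\begin{lemma}\label{lem:cluster}
Let $\varphi\in C_b^2(\RR^d)$.
\begin{enumerate}
\item[(a)] $\nu^A_\bx$ is obtained from $\mu^A_\bx$ by moving mass by at most $2R$. For $i\in A$ and $s=0,1,2$,
\[
\big|\nabla_i^s\langle\fc^A_\bx,\varphi\rangle\big|\le\frac{CR^2}{Nr^s}\sum_{l\in A}\ \sup_{B(x_l,2R)}|\nabla^2\varphi|,
\]
with $C$ independent of $A$, $R$ and $m$.
\item[(b)] If $|x_i-x_l|>3R$ for all $i\in A$ and $l\in A'$, then $\fc_\bx^{A\cup A'}=\fc_\bx^A+\fc_\bx^{A'}$.
\item[(c)] Suppose that every ball of radius $2R$ contains at most $m$ particles of $\bx$. Then
\[
(\nabla_i-\nabla_l)\langle\nu_\bx,\varphi\rangle=0\qquad\text{whenever }|x_i-x_l|\le r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Merging two disjoint blocks $I,I'$ increases the sum of squares in \eqref{eq:cost} by
\begin{equation}\label{eq:merge}
\frac{|I||I'|}{|I|+|I'|}\,|y_I-y_{I'}|^2.
\end{equation}
Splitting off one point cannot lower the cost of a minimiser. Hence, in any minimiser,
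\begin{equation}\label{eq:radius}
|y_i-y_I|\le R\qquad\text{for }i\in I.
\end{equation}

(a) The first claim follows from \eqref{eq:radius}. With $\by=\bx+r\xi$, write
\[
\langle\fc^A_\bx,\varphi\rangle=\EE_\xi\langle\pi^A_\by-\mu^A_\by,\varphi\rangle+\frac1N\sum_{l\in A}\EE_\xi\big[\varphi(x_l+r\xi_l)-\varphi(x_l)\big].
\]
In the first term, expand $\varphi$ around each barycentre. The linear terms cancel, so the integrand satisfies the bound with $s=0$. Derivatives in $x_i$ can be put on the density of $\xi_i$, and each costs a factor $C/r$. For the second term, Taylor's formula and $\EE\xi_l=0$ give the bound with $r^{2-s}$ in place of $R^2r^{-s}$.

(b) By \eqref{eq:radius}, no block of a minimiser at $\bx+r\xi$ meets both $A$ and $A'$. The minimisation therefore splits into two independent problems.

(c) Let $\by$ be any configuration whose points are within $2r$ of the corresponding points of $\bx$, and consider a minimiser at $\by$. By \eqref{eq:radius}, its blocks have at most $m$ elements. Suppose that $i\in I$ and $l\in I'$ with $I\ne I'$, and let $h=|y_i-y_l|$. Moving $i$ to $I'$, or $l$ to $I$, does not lower the cost. By \eqref{eq:merge},
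\[
|y_i-y_I|\le\vartheta|y_i-y_{I'}|,\qquad|y_l-y_{I'}|\le\vartheta|y_l-y_I|,\qquad\vartheta:=\sqrt{\tfrac m{m+1}}\le1-\tfrac1{4m}.
\]
So $S:=|y_i-y_{I'}|+|y_l-y_I|$ satisfies $S\le\vartheta S+2h$. This gives $S\le8mh$ and $|y_I-y_{I'}|\le S+h\le9mh$. Merging $I$ and $I'$ does not lower the cost either, so $R^2\le m(9mh)^2$. It follows that $h>5r$.

Now let $i\ne l$ and $|x_i-x_l|\le r$. Starting from $\bx+r\xi$, add $v$ to the $i$-th point and $-v$ to the $l$-th, where $|v|\le r$. These two points stay within distance $5r$, so every minimiser puts them in the same block. For partitions with this property, the barycentres and the last sum in \eqref{eq:cost} do not depend on $v$. Thus neither the minimiser nor the measure $\pi$ depends on $v$. Average over $\xi$ and differentiate at $v=0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof1}

We have the deterministic bounds
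\begin{equation}\label{eq:trivial}
\|\mu^N_t-u_t\|_{-s,2}\le C,\qquad\|u^N_t-u_t\|_{\alpha,p}\le CN^{\beta(d+\alpha)}\quad(\beta<\infty).
\end{equation}
It is therefore enough to consider large $N$.

\paragraph{Step 1. Parameters.}
Let $\delta\in(0,\frac12)$ be small, and let $J$ be the largest integer with $2^{Jd}\le N^{1-\delta}$. Set
\[
\ell:=2^{-J},\qquad m:=\lceil N^{2\delta}\rceil,\qquad e_N:=m^{2d+6}N^{-\gamma},\qquad\tau:=\tfrac13(\sigma-1-\eta).
\]
Note that $N^\delta\le N\ell^d\le2^dN^\delta$.

In Case A, put $\iota:=2$ and $R:=N^{-\gamma/(2-\sigma)}$, and let $\nu$ and $\fc$ be as in Section \ref{sec:cluster}. By \eqref{eq:gamma},
\begin{equation}\label{eq:R}
R\le N^{-\beta_*},\qquad R^{2-\sigma}=N^{-\gamma},\qquad N^{-1}\max\{R,\eps\}^{1-a}\le N^{-\gamma}.
\end{equation}
In Case B no clustering is needed, and we put $\iota:=1$, $R:=0$, $\nu:=\mu$ and $\fc:=0$.

We take $\delta$ so small that, for large $N$,
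\begin{equation}\label{eq:small}
10m^3R\le\ell,\qquad N^\delta\le2^{J\tau},\qquad e_N2^{j(\iota-\sigma)}+\eps^2\le N^{-\delta}\quad(0\le j\le J).
\end{equation}
In Case A this is possible because $R/\ell\le N^{1/d-\beta_*}$ and $e_N2^{J(2-\sigma)}=m^{2d+6}(R/\ell)^{2-\sigma}$. In Case B it is possible because $\sigma>1$ and $\gamma>0$. If $\beta<1/d$, we also require $\beta<(1-\delta)/d$, so that $\eps/\ell$ grows like a positive power of $N$.

Fix $\kappa\ge1$. The size that we expect for the error at frequency $2^j$ is
\[
\omega_j:=N^{-1/2}2^{jd/2}+e_N2^{j(\iota-\sigma)}+\eps^22^{-j\kappa}.
\]
The three terms account for sampling, short-range interactions and mollification. By \eqref{eq:R} and \eqref{eq:small},
\begin{equation}\label{eq:omega}
\omega_n\le2^{C|n-j|}\omega_j,\qquad cN^{-\delta/2}\le\omega_J\le\sum_{j\le J}\omega_j\le CN^{-\delta/2},\qquad R^22^{2j}\le\omega_j\quad(j\le J).
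\end{equation}

\paragraph{Step 2. The functional.}
Let $\theta:=\delta/8$, and let $P$ be an even integer larger than $1/\theta$ and $\sigma/\tau$. Define
\[
f_j:=\Delta_j(\nu_\bx-u_t),\qquad Y_{j,q}:=\frac{\|f_j\|_q}{\omega_j},\qquad
\cH(t,\bx):=\sum_{j=0}^J\sum_{q\in\{2,P\}}Y_{j,q}^P,\qquad Z:=1+\cH^{1/P}.
\]
We call $(t,\bx)$ \emph{good} if $\cH(t,\bx)\le N^{\theta P}$. We drop $t$ and $\bx$ from the notation, and write $w:=\mu-u$ and $w_n:=\Delta_nw$. For every configuration, Lemma \ref{lem:cluster}(a) and \eqref{eq:bump} give
\begin{equation}\label{eq:corr}
|\Delta_j\fc|\le CR^22^{2j}\,\Theta_j*\mu\le C\omega_j\,\Theta_j*\mu,\qquad j\le J.
\end{equation}

Let $(t,\bx)$ be good. Bernstein's inequality gives $\|f_j\|_\infty\le CN^{2\theta}\omega_j$ for $j\le J$. Hence $\|S_J\nu\|_\infty\le C$ by \eqref{eq:omega}. Choose a Schwartz function $\Xi\ge0$ with $\Xi(0)>0$ and spectrum in $B(0,1)$. Then $\Xi(\cdot/\ell)*\nu=\Xi(\cdot/\ell)*S_J\nu\le C\ell^d$. Since $\nu\ge0$, every ball of radius $2\ell$ has $\nu$-mass at most $C\ell^d$. By Lemma \ref{lem:cluster}(a),
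\begin{equation}\label{eq:density}
\sup_y\mu\big(B(y,\ell)\big)\le C\ell^d.
\end{equation}
In particular, for large $N$, each ball of radius $\ell$ contains at most $m-1$ particles.

From \eqref{eq:density} we get $\|\Theta_j*\mu\|_\infty\le C$ for $j\le J$. For $j>J$ we use $\Theta_j\le2^{(j-J)d}\Theta_J$. Interpolation with $\LL^1$ then gives
\begin{equation}\label{eq:theta}
\|\Theta_j*\mu\|_q+\|w_j\|_q\le C2^{(j-J)_+d(1-1/q)},\qquad j\ge0,\quad1\le q\le\infty.
\end{equation}
Since $w_n=f_n-\Delta_n\fc$, we deduce
\begin{align}
\|w_n\|_q&\le CZ\omega_n,&&n\le J,\quad q\in\{2,P\},\label{eq:w1}\\
\|w_n\|_q&\le CN^{\delta/2}\omega_n,&&n\le J+6,\quad q\in[2,\infty],\label{eq:w2}\\
\|w_n\|_q&\le CZ2^{n\tau}\omega_n,&&n\le J+6,\quad q\in\{2,P\}.\label{eq:w3}
\end{align}
For $J<n\le J+6$ we used \eqref{eq:theta}, the lower bound on $\omega_J$, and $N^\delta\le2^{J\tau}$.

\paragraph{Step 3. The Lyapunov inequality.}
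The generator of \eqref{eq:IPS} is
\[
\cG=\sum_i\cL_i+\frac1N\sum_{i,l}K(V^N)(x_i-x_l)\cdot\nabla_i,
\]
where $\cL_i$ acts on $x_i$. Let $\bx^{i,z}$ be the configuration $\bx$ with $x_i$ replaced by $x_i+z$. Set
\[
b:=\sum_{n\le J}k_n*\mu,\qquad b_j:=\sum_{n\le\min\{j+4,J\}}k_n*\mu,\qquad h_{i,z}:=\Delta_j(\nu_{\bx^{i,z}}-\nu_\bx).
\]
At a good point, \eqref{eq:kn} and \eqref{eq:theta} give $\|\nabla^sk_n*\mu\|_\infty\le C2^{n(\eta+s)}$ for $n\le J$. Since $0\le1+\eta=\sigma-3\tau$,
\begin{equation}\label{eq:b}
\|\nabla b_j\|_\infty\le C2^{j(\sigma-2\tau)},\qquad\|\nabla b\|_\infty+2^j\|b-b_j\|_\infty\le C\ell^{-\sigma}.
\end{equation}
The next two lemmas are proved in Appendix \ref{sec:app}. In both, $(t,\bx)$ is good, $0\le j\le J$ and $q\in\{2,P\}$. The first shows that the short-range forces have almost no effect on $\nu$.

\begin{lemma}\label{lem:gen}
We have
\[
\cG\Delta_j\nu=\cL\Delta_j\nu-\Delta_j\dv(b\mu)-b_j\cdot\nabla\Delta_j\fc+\cR_j,\qquad\|\cR_j\|_q\le C2^{j\sigma}\omega_j.
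\]
Moreover, for all $i$, $z$ and $y$,
\begin{equation}\label{eq:jump}
|h_{i,z}(y)|\le\frac CN\min\{1,2^j|z|\}\big(\Theta_j(y-x_i)+\Theta_j(y-x_i-z)\big).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:nonlin}
The function $\cT_j:=\Delta_j\dv\big(b\mu-uK(u)\big)-b_j\cdot\nabla w_j$ satisfies
\[
\|\cT_j\|_q\le C\omega_j\Big[2^{j\sigma}+\big(2^{j(\sigma-\tau)}+\sqrt{\log N}\big)Z\Big].
\]
\end{lemma}

Subtracting \eqref{eq:PDE} from the identity of Lemma \ref{lem:gen}, we obtain
\begin{equation}\label{eq:fj}
(\partial_t+\cG)f_j=\cL f_j-b_j\cdot\nabla f_j-\cT_j+\cR_j.
\end{equation}
Let $\Phi(f)=\|f\|_q^P$, so that $\Phi'(f)h=P\|f\|_q^{P-q}\int f^{q-1}h$. Then
\[
(\partial_t+\cG)\Phi(f_j)=\Phi'(f_j)(\partial_t+\cG)f_j+Q,
\]
where
\[
Q:=\sum_i\int\big[\Phi(f_j+h_{i,z})-\Phi(f_j)-\Phi'(f_j)h_{i,z}\big]\Pi(\dd z).
\]
By \eqref{eq:jump}, \eqref{eq:theta} and \eqref{eq:levy}, for all $s\ge2$ and $q_1\in[1,\infty]$,
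\begin{equation}\label{eq:bracket}
\Big\|\sum_i\int|h_{i,z}|^s\,\Pi(\dd z)\Big\|_{q_1}\le C2^{j\sigma}(N^{-1}2^{jd})^{s-1}\le C2^{j\sigma}\omega_j^s.
\end{equation}
The last step uses $N^{-1}2^{jd}\le1$ and $s-1\ge s/2$.

If $q=P$, the integrand in $Q$ is at most $C\int(f_j^{P-2}h_{i,z}^2+h_{i,z}^P)$. If $q=2$, it is at most $C(\|f_j\|_2^{P-2}+\|h_{i,z}\|_2^{P-2})\|h_{i,z}\|_2^2$, and $\|h_{i,z}\|_2\le C\omega_j$. In both cases, H\"older's inequality and \eqref{eq:bracket} give
\[
Q\le C2^{j\sigma}\omega_j^P\big(Y_{j,q}^{P-2}+1\big).
\]

In \eqref{eq:fj}, we apply Lemma \ref{lem:bern} to the first term. For the second we use $-\int f_j^{q-1}b_j\cdot\nabla f_j=\frac1q\int f_j^q\dv b_j$ and \eqref{eq:b}. With $Y=Y_{j,q}\le Z$, this yields
\[
(\partial_t+\cG)Y^P\le-c2^{j\sigma}Y^P+C2^{j\sigma}\big(Y^{P-1}+Y^{P-2}+1\big)+C\big(2^{j(\sigma-\tau)}+\sqrt{\log N}\big)Y^{P-1}Z.
\]
For $j=0$ we only have $\int f_0^{q-1}\cL f_0\le0$, but the inequality still holds after enlarging the last constant. By Young's inequality,
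\[
(\partial_t+\cG)Y^P\le C2^{j\sigma}+C2^{j(\sigma-P\tau)}Z^P+C\sqrt{\log N}\,Y^{P-1}Z.
\]
We sum over $j$ and $q$, using $P\tau>\sigma$, $P\ge4$ and $\sum_{j,q}Y_{j,q}^{P-1}\le(2J+2)^{1/P}Z^{P-1}$. At every good point,
\begin{equation}\label{eq:lyap}
(\partial_t+\cG)\cH\le\Lambda\cH+CN^2,\qquad\Lambda:=C(\log N)^{3/4}.
\end{equation}

\paragraph{Step 4. The process stays good.}
Let $\bX_t=(X^{i,N}_t)_{i\le N}$, and let $g\in\{\phi_j,\Theta_j\}$ with $j\le J$. Rosenthal's inequality, applied at each point and then integrated, gives
\[
\EE\|g*(\mu_0^N-u_0)\|_P^P\le CN^{-P/2}\|g^2*u_0\|_{P/2}^{P/2}+CN^{1-P}\|g\|_P^P\le C(N^{-1}2^{jd})^{P/2}.
\]
The Marcinkiewicz--Zygmund inequality in the Hilbert space $\LL^2$ gives
\[
\EE\|g*(\mu_0^N-u_0)\|_2^P\le CN^{-P/2}\|g\|_2^P\le C(N^{-1}2^{jd})^{P/2}.
\]
Together with \eqref{eq:corr}, these bounds show that $\EE\cH(0,\bX_0)\le C(J+1)$.

Let $\mathfrak t:=\inf\{t\le T:\cH(t,\bX_t)>N^{\theta P}\}$, with $\inf\emptyset=\infty$. For fixed $N$, the function $\cH$ is $C^1$ in $t$ and $C^2$ in $\bx$, and it is bounded together with these derivatives. It\^o's formula therefore applies to $e^{-\Lambda t}\cH(t,\bX_t)$, also when $\beta=\infty$, and the compensated jump integral is a martingale. By \eqref{eq:lyap} and right-continuity,
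\[
e^{-\Lambda T}N^{\theta P}\,\PP(\mathfrak t\le T)\le\EE\cH(0,\bX_0)+CN^2.
\]
Since $e^{\Lambda T}\le CN$, we conclude that
\begin{equation}\label{eq:prob}
\PP(\mathfrak t\le T)\le CN^{3-\theta P}.
\end{equation}

\paragraph{Step 5. Conclusion.}
For fixed $\delta$ we may take $P$ as large as we wish. By \eqref{eq:trivial} and \eqref{eq:prob}, the event $\{\mathfrak t\le T\}$ then contributes at most $C/N$ to either estimate. It remains to bound the two norms at a good point.

(i) We claim that $\omega_j\le CN^{-\varrho+C\delta}2^{jd/2}$ for $j\le J$. Here and below, the constant multiplying $\delta$ depends only on $d$. The claim is clear if $\iota-\sigma\le d/2$. Otherwise we are in Case A, and
\[
N^{-\gamma}2^{j(2-\sigma)}=(R2^j)^{2-\sigma}\le(R2^j)^{d/2}\le N^{-1/2}2^{jd/2},
\]
which proves it. For $j>J$, \eqref{eq:theta} gives $\|w_j\|_2\le CN^{(\delta-1)/2}2^{jd/2}$. With \eqref{eq:w2} and $s>d/2$,
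\[
\|w\|_{-s,2}\le C\sum_j2^{-js}\|w_j\|_2\le CN^{-\varrho+C\delta}.
\]
Taking $\delta$ small proves the estimate. For $\beta\ge\beta_*$, the parameters $R$ and $\gamma$ do not depend on $\beta$, and all our estimates are uniform in $\eps\in[0,N^{-\beta_*}]$. Hence so is the constant.

(ii) Take $\kappa=\alpha+1$ and write $u^N-u=V^N*w+(V^N*u-u)$. Since $V$ is even, $\|V^N*u-u\|_{\alpha,p}\le C\eps^2$. Moreover,
\[
\|V^N*w\|_{\alpha,p}\le C\sum_j2^{j\alpha}(1+2^j\eps)^{-M}\|w_j\|_p.
\]
The terms with $j>J$ contribute at most $C/N$, by \eqref{eq:theta} and because $\eps/\ell$ grows like a power of $N$. By \eqref{eq:w2}, the other terms contribute at most
\[
CN^{C\delta}\big(N^{-1/2}\eps^{-\alpha-d/2}+N^{-\gamma}\eps^{-\alpha-(\iota-\sigma)_+}+\eps^2\big).
\]
Since $\beta<1/d$, in both cases $N^{-\gamma}\eps^{-(\iota-\sigma)_+}\le N^{-1}\eps^{-d}\le N^{-1/2}\eps^{-d/2}$. Taking $\delta$ small proves (ii). \qed

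\section{Proof of Theorem \ref{th:rough}}\label{sec:proof2}

We keep the semigroup scheme of \cite{OS}. The gain comes from estimating the stochastic convolution directly in $\LL^p$, without a Sobolev embedding from an $\LL^2$-based space.

The density $\rho_t$ of $L^1_t$ satisfies $\|\nabla^s\rho_t\|_1=C_st^{-s/\sigma}$ with $C_s<\infty$; see \cite[Section 3.1]{OS}. By interpolation, and by the bound on $\nabla K$ in Case 2,
\begin{equation}\label{eq:smoothing}
\|\dv e^{t\cL}g\|_{\tX}\le Ct^{-(1+\alpha)/\sigma}\|g\|_p,\qquad0<t\le T.
\end{equation}
Note that $(1+\alpha)/\sigma<1$. We may assume $u_0\in\HH^\alpha_p$, since otherwise there is nothing to prove. The mild equation and \eqref{eq:smoothing} then show that $u$ is bounded in $\HH^\alpha_p$, hence in $\LL^\infty$. It\^o's formula gives
\begin{equation}\label{eq:mild}
u^N_t=e^{t\cL}u^N_0-\int_0^t\dv e^{(t-s)\cL}\,V^N*\big(\bF(Ku^N_s)\mu^N_s\big)\,\dd s+\cM_t.
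\end{equation}
Here, with $\widetilde{\mathcal N}^i$ the compensated jump measure of $L^i$,
\[
\cM_t=\frac1N\sum_i\int_0^t\!\!\int e^{(t-s)\cL}\big[V^N(\cdot-X^{i,N}_{s-}-z)-V^N(\cdot-X^{i,N}_{s-})\big]\widetilde{\mathcal N}^i(\dd s\,\dd z).
\]
Let $\EE_0=\EE[\,\cdot\,|\mathcal F_0]$ and $U:=\sup_{t\le T}\EE_0[\|u_t^N\|_{\alpha,p}^p]^{1/p}$. Then $U\le\|V^N\|_{\alpha,p}<\infty$.

\paragraph{Step 1. The stochastic convolution.} We claim that
\begin{equation}\label{eq:mart}
\EE_0\big[\|\cM_t\|_{\tX}^p\big]^{1/p}\le CN^{-1/2}\eps^{-\alpha-d/2}(1+U)^{1/2}.
\end{equation}
The integrand of $\Delta_j\cM_t$ is $G_{t-s}*h_{i,z,s}$, where
\[
G_t:=\widetilde\Delta_j(\rho_t*V^N),\qquad h_{i,z,s}:=\frac1N\big[\phi_j(\cdot-X^{i,N}_{s-}-z)-\phi_j(\cdot-X^{i,N}_{s-})\big].
\]
By Bernstein's inequality, $\|G_t\|_1\le C(1+2^j\eps)^{-M}(1+2^{j\sigma}t)^{-1}$ for $t\le T$. By \eqref{eq:bump}, $h_{i,z,s}$ satisfies \eqref{eq:jump} with $x_i=X^{i,N}_{s-}$.

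Kunita's inequality \cite[Theorem 4.4.23]{App} bounds the $p$-th moment of a compensated Poisson integral of $g$ by $C_p\EE[(\int g^2)^{p/2}+\int|g|^p]$, where the integrals are taken against the compensator. Apply it at each point of $\RR^d$ and integrate. With $|G*h|^2\le\|G\|_1\,|G|*h^2$ and Minkowski's inequality, we obtain
\begin{equation}\label{eq:kunita}
\begin{aligned}
\EE_0\big[\|\Delta_j\cM_t\|_p^p\big]^{2/p}\le{}&C\int_0^t\|G_{t-s}\|_1^2\ \EE_0\Big[\Big\|\sum_i\int h_{i,z,s}^2\,\Pi(\dd z)\Big\|_{p/2}^{p/2}\Big]^{2/p}\dd s\\
&+C\Big(\int_0^t\|G_{t-s}\|_1^p\ \EE_0\sum_i\int\|h_{i,z,s}\|_p^p\,\Pi(\dd z)\,\dd s\Big)^{2/p}.
\end{aligned}
\end{equation}
By \eqref{eq:jump} and \eqref{eq:levy}, the $\LL^{p/2}$ norm in the first line is at most $C2^{j\sigma}N^{-1}2^{jd}\|\Theta_j*\mu^N_{s-}\|_{p/2}$. The sum in the second line is at most $C2^{j\sigma}(N^{-1}2^{jd})^{p-1}$.

Since $V$ has compact support, $\Theta_j\le C(1+2^j\eps)^{d+1}\Theta_j*V^N$. As $\|u^N_s\|_1=1$, this gives
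\[
\|\Theta_j*\mu^N_s\|_{p/2}\le C(1+2^j\eps)^{d+1}\big(1+\|u^N_s\|_p\big).
\]
Also $N^{-1}2^{jd}\le(2^j\eps)^d$. The time integrals in \eqref{eq:kunita} cancel the factors $2^{j\sigma}$, and so
\[
\EE_0\big[\|\Delta_j\cM_t\|_p^p\big]^{1/p}\le C(1+2^j\eps)^{-M}N^{-1/2}2^{jd/2}(1+U)^{1/2}.
\]
Multiplying by $2^{j\alpha}$ and summing proves \eqref{eq:mart} for the norm $\|\cdot\|_{\alpha,p}$.

In Case 2 we must also bound $K\cM_t$. First, $\|K(1-S_0)\cM_t\|_p\le C\|\nabla K\cM_t\|_p\le C\|\cM_t\|_p$. Next, $K\phi_0$ and $\nabla K\phi_0$ belong to $\LL^p$, so for $j=0$ we have $\|Kh_{i,z,s}\|_p\le CN^{-1}\min\{1,|z|\}$. Using \eqref{eq:kunita} with $Kh$ in place of $h$ gives $\EE_0[\|KS_0\cM_t\|_p^p]^{1/p}\le CN^{-1/2}$. This proves \eqref{eq:mart}.

\paragraph{Step 2. Gronwall's lemma.}
We have $|V^N*(\bF(Ku^N)\mu^N)|\le Cu^N$ and $N^{-1/2}\eps^{-\alpha-d/2}\le1$. Hence \eqref{eq:smoothing}--\eqref{eq:mart} and the singular Gronwall lemma give $U\le C\|u_0^N\|_{\alpha,p}+C(1+U)^{1/2}$. It follows that $U\le C(1+\|u_0^N\|_{\alpha,p})$, and so $\EE U^2\le C$.

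By the Sobolev embedding, $Ku^N$ is $(\lambda-d/p)$-H\"older continuous with constant $C(1+\|u^N\|_{\alpha,p})$. Therefore
\[
\big\|V^N*\big(\bF(Ku^N)\mu^N\big)-\bF(Ku^N)u^N\big\|_p\le C\eps^{\lambda-d/p}\big(1+\|u^N\|_{\alpha,p}\big)^2.
\]
Since $u$ is bounded, we also have $\|\bF(Ku^N)u^N-\bF(Ku)u\|_p\le C\|u^N-u\|_{\tX}$. Subtract the mild equation for $u$ from \eqref{eq:mild}. The bounded function $D(t):=\EE\|u^N_t-u_t\|_{\tX}$ then satisfies
\[
D(t)\le D(0)+C\eps^{\lambda-d/p}+CN^{-1/2}\eps^{-\alpha-d/2}+C\int_0^t(t-s)^{-(1+\alpha)/\sigma}D(s)\,\dd s.
\]
The singular Gronwall lemma ends the proof. \qed

\section{Proofs of Propositions \ref{prop:lower} and \ref{prop:vortex}}\label{sec:proof3}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
This is the classical bias and variance computation for kernel density estimators. Let $D:=\EE\|u_0^N-u_0\|_{\alpha,p}$, and let $\Sigma$ be the covariance matrix of $V$, which is positive definite. Then $\eps^{-2}(V^N*u_0-u_0)\to\frac12\Sigma:\nabla^2u_0\ne0$ in $\HH^\alpha_p$. By Jensen's inequality, $D\ge c\eps^2$.

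Let $W:=(1-\Delta)^{\alpha/2}(u_0^N-\EE u_0^N)$. Then $2D\ge\EE\|W\|_p\ge\|\EE|W|\|_p$. The variable $W(y)$ is the centred average of the independent variables
\[
\eps^{-d-\alpha}g_\eps\big((y-X_0^{i,N})/\eps\big),\qquad g_\eps:=(\eps^2-\Delta)^{\alpha/2}V.
\]
Their means are bounded uniformly in $y$ and $N$, and $g_\eps\to(-\Delta)^{\alpha/2}V\ne0$ in $\LL^2\cap\LL^\infty$. Put $v:=N^{-1}\eps^{-d-2\alpha}$ and suppose $\beta\le1/d$. Uniformly for $y$ in a closed ball on which $u_0>0$, and for large $N$,
\[
\EE W(y)^2\ge cv,\qquad\EE W(y)^4\le Cv^2\big(1+N^{-1}\eps^{-d}\big)\le Cv^2.
\]
By H\"older's inequality, $\EE|W(y)|\ge c\sqrt v$. Hence $D\ge c\sqrt v$, which proves the first claim.

If $\beta>1/d$, the probability density $u_0^N$ is supported on a set of measure at most $CN\eps^d\to0$. Hence $\|u_0^N\|_p\ge c(N\eps^d)^{1/p-1}\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vortex}]
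We adapt the volume-preservation argument of \cite{DP}. In this proof $N$ and $T$ are fixed, and constants may depend on them. The kernel is $k(x)=c_\eta x^\perp|x|^{-3-\eta}$.

Let $\bX^h$ solve the system with the smooth kernel $k(x)(1-\chi(2x/h))$, and let $\cG^h$ be its generator. Its drift on $\RR^{2N}$ is divergence free. For each path of the noise the flow preserves Lebesgue measure, so the density of $\bX^h_t$ is bounded uniformly in $h$ and $t$. The drift is also orthogonal to $\bx$. Dynkin's formula for a radial cut-off function at scale $L$ then gives
\[
\PP\Big(\sup_{t\le T}|\bX^h_t|>2L\Big)\le\PP(|\bX_0|>L)+CL^{-\sigma}.
\]

Let $\Psi(\bx)=\sum_{i\ne l}\chi((x_i-x_l)/h)$. The force between $i$ and $l$ is orthogonal to $x_i-x_l$, so only third particles and the noise act on the term $(i,l)$. Therefore
\[
\int_{|\bx|\le2L}|\cG^h\Psi|\,\dd\bx\le C_L\Big(h^{2-\sigma}+h\int_{h/2\le|x|\le4L}|k(x)|\,\dd x\Big).
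\]
This tends to $0$ with $h$, since $\eta<1$. Also $\EE\Psi(\bX_0)\le Ch^2$.

Let $\mathfrak t_h$ be the first time at which two particles of $\bX^h$ are within distance $h$, so that $\Psi\ge1$ at that time. Apply Dynkin's formula to $\Psi$, stopped at $\mathfrak t_h\wedge T$ and at the exit from $\{|\bx|\le2L\}$. Letting $h\to0$ and then $L\to\infty$ gives $\PP(\mathfrak t_h\le T)\to0$. For $h'<h$, the processes $\bX^{h'}$ and $\bX^h$ coincide up to $\mathfrak t_h$, and they solve the singular system until then. They patch into the required solution.
\end{proof}

\appendix
\section{Intermediate lemmas}\label{sec:app}

Throughout, $(t,\bx)$ is good, $j\le J$ and $q\in\{2,P\}$. Note that $e_N2^{\iota j}\le2^{j\sigma}\omega_j$.

\subsection{The generator on the clustered measure: proof of Lemma \ref{lem:gen}}

Let $k^>:=\sum_{n>J}k_n$. We have $\sum_i\cL_i\Delta_j\mu=\cL\Delta_j\mu$ and $\sum_ib(x_i)\cdot\nabla_i\Delta_j\mu=-\Delta_j\dv(b\mu)$. Hence $\cR_j=\cR^1+\cR^2+\cR^3$, where
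\begin{align*}
\cR^1&:=\sum_i\cL_i\Delta_j\fc-\cL\Delta_j\fc,\\
\cR^2&:=\frac1N\sum_{i,l}k^>(x_i-x_l)\cdot\nabla_i\Delta_j\nu,\\
\cR^3&:=\sum_ib(x_i)\cdot\nabla_i\Delta_j\fc+b_j\cdot\nabla\Delta_j\fc.
\end{align*}

In Case B, $\cR^1=\cR^3=0$. Since $\eps/\ell$ grows like a power of $N$, \eqref{eq:kn} gives $\|k^>\|_\infty\le C/N$. Thus $\|\cR^2\|_q\le C2^j/N\le Ce_N2^j$. The bound \eqref{eq:jump} follows from \eqref{eq:bump}. From now on we are in Case A.

\medskip\noindent\textsc{Step 1. Moving one particle.}
In any configuration $\bx^{i,z}$, a ball of radius $\ell$ contains at most $m$ particles. Join two particles when their distance is at most $4R$. Each connected component has at most $m$ elements: otherwise a connected subset of $m+1$ particles would have diameter at most $4mR<\ell$. In particular each component has diameter at most $4mR$.

Fix $y\in\RR^d$ and put
\[
g_i(z):=\Delta_j\big(\fc_{\bx^{i,z}}-\fc_\bx^{\{1,\dots,N\}\setminus\{i\}}\big)(y).
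\]
Let $A$ be the component of $i$ in $\bx^{i,z}$. By Lemma \ref{lem:cluster}(b), $g_i(z')=\Delta_j(\fc^A_{\bx^{i,z'}}-\fc_\bx^{A\setminus\{i\}})(y)$ for all $z'$ near $z$. Lemma \ref{lem:cluster}(a) and \eqref{eq:bump} then give, for every $z\in\RR^d$,
\begin{equation}\label{eq:gi}
|\nabla^sg_i(z)|\le\frac{CmR^2}{Nr^s}\,2^{2j}\,\Theta_j(y-x_i-z),\qquad s=0,1,2.
\end{equation}
Since $m^3R2^j\le1$, it follows that $|g_i(z)|+2^{-j}|\nabla g_i(z)|\le CN^{-1}\Theta_j(y-x_i-z)$. The function $z\mapsto N^{-1}\phi_j(y-x_i-z)$ satisfies the same bound. As $h_{i,z}(y)$ is the increment between $0$ and $z$ of the sum of these two functions, \eqref{eq:jump} follows.

\medskip\noindent\textsc{Step 2. The noise.}
We have $\cL_i\Delta_j\fc(y)=\cL g_i(0)$. Use \eqref{eq:gi} with $s=2$ for jumps $|z|\le r$, and with $s=0$ for larger jumps. This gives
\[
\sum_i|\cL g_i(0)|\le CmR^22^{2j}\int\min\{1,|z|/r\}^2\big(\Theta_j*\mu(y)+\Theta_j*\mu(y-z)\big)\Pi(\dd z).
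\]
By \eqref{eq:levy}, \eqref{eq:theta} and \eqref{eq:R}, the $\LL^q$ norm of the right-hand side is at most
\[
CmR^2r^{-\sigma}2^{2j}\le Cm^5R^{2-\sigma}2^{2j}\le Ce_N2^{2j}.
\]
Also $\|\cL\Delta_j\fc\|_q\le C2^{j\sigma}\omega_j$ by \eqref{eq:corr}. This bounds $\cR^1$.

\medskip\noindent\textsc{Step 3. Short-range forces.}
Since $k^>$ is odd, Lemma \ref{lem:cluster}(c) removes all pairs at distance at most $r$:
\[
\cR^2=\frac1{2N}\sum_{|x_i-x_l|>r}k^>(x_i-x_l)\cdot(\nabla_i-\nabla_l)\Delta_j\nu.
\]
For the remaining pairs, $mR^2/r\le Cm^5|x_i-x_l|$. By \eqref{eq:bump} and \eqref{eq:gi},
\[
|(\nabla_i-\nabla_l)\Delta_j\nu(y)|\le\frac{Cm^5}N\,2^{2j}\,|x_i-x_l|\,\big(\Theta_j(y-x_i)+\Theta_j(y-x_l)\big).
\]
Summing \eqref{eq:kn} over $n>J$ gives $|x|\,|k^>(x)|\le C(|x|+\eps)^{1-a}\,\ell^d\,\Theta_J(x)$ for $x\ne0$. Recall that $0\le a-1<d$ and $\ell^d\le Cm/N$. By \eqref{eq:theta} and \eqref{eq:R},
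\[
\frac1N\sum_{l:\,|x_i-x_l|>r}|x_i-x_l|\,|k^>(x_i-x_l)|\le C(r+\eps)^{1-a}\ell^d\le Cm^{2d+1}N^{-\gamma}.
\]
Hence $|\cR^2|\le Ce_N2^{2j}\,\Theta_j*\mu$.

\medskip\noindent\textsc{Step 4. Long-range forces.}
Let $A$ run over the components of $\bx$, and let $x_A$ be the barycentre of $A$. Near $\bx$ we have $\fc=\sum_A\fc^A$. Translation covariance gives $\sum_{i\in A}\nabla_i\Delta_j\fc^A=-\nabla\Delta_j\fc^A$. Therefore
\[
\cR^3(y)=\sum_A\Big[\sum_{i\in A}\big(b(x_i)-b(x_A)\big)\cdot\nabla_i\Delta_j\fc^A(y)+\big(b_j(y)-b(x_A)\big)\cdot\nabla\Delta_j\fc^A(y)\Big].
\]
By \eqref{eq:b},
\[
|b(x_i)-b(x_A)|\le C\ell^{-\sigma}mR,\qquad|b_j(y)-b(x_A)|\le C\ell^{-\sigma}\big(2^{-j}+|y-x_A|\big).
\]
Apply Lemma \ref{lem:cluster}(a) with $s=1$ to $\phi_j(y-\cdot)$, and with $s=0$ to $\nabla\phi_j(y-\cdot)$. With \eqref{eq:bump}, we obtain
\[
|\cR^3|\le Cm^4\ell^{-\sigma}R^22^{2j}\,\Theta_j*\mu\le Ce_N2^{2j}\,\Theta_j*\mu,
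\]
because $\ell^{-\sigma}R^2\le R^{2-\sigma}$. Taking $\LL^q$ norms and using \eqref{eq:theta} completes the proof. \qed

\subsection{The nonlinear term: proof of Lemma \ref{lem:nonlin}}

With $v:=\sum_{n\le J}k_n*u$, we split
\[
b\mu-uK(u)=u\big(v-K(u)\big)+u\sum_{n\le J}k_n*w+b_jw+(b-b_j)w,
\]
and apply $\Delta_j\dv$ to each term. Since $u$ is smooth, $\|k_n*u\|_\infty\le C2^{-Mn}$. We use the first property in \eqref{eq:omega} without further mention.

\medskip\noindent\textsc{Step 1. The bias.}
Since $V$ is even, $|\chi(\ell\xi)\widehat V(\eps\xi)-1|\le C(\eps^2|\xi|^2+\ell^{2d}|\xi|^{2d})$. Hence $\|v-K(u)\|_{s,2}\le C_s(\eps^2+N^{-1})$ for every $s$. The first term therefore contributes at most $C(\eps^2+N^{-1})2^{-j\kappa}\le C\omega_j$.

\medskip\noindent\textsc{Step 2. The linear term.}
If $|j-n|\ge4$, only frequencies of $u$ of size at least $2^{\max\{j,n\}-2}$ contribute to $\Delta_j(u\,k_n*w)$. With \eqref{eq:w1}, this gives
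\[
\sum_{n=1}^J\|\Delta_j\dv(u\,k_n*w)\|_q\le C2^j\sum_{n=1}^J2^{-M|j-n|}2^{n\eta}\|w_n\|_q\le C2^{j(1+\eta)}Z\omega_j.
\]
In the same way, the term $n=0$ is at most $C2^{-Mj}\|k_0*w\|_\infty$. Write $k_0*w=k_0*S_1w$ and split $k_0$ at $|x|=N$. Since $a\ge\max\{1,d/2\}$, \eqref{eq:kn} gives
\[
\|k_0*w\|_\infty\le C\sqrt{\log N}\,\|S_1w\|_2+CN^{-1}\|S_1w\|_1\le C\sqrt{\log N}\,Z\omega_0.
\]
So this term contributes at most $C\sqrt{\log N}\,Z\omega_j$.

\medskip\noindent\textsc{Step 3. The transport term.}
Write $w=S_{j-4}w+g+(1-S_{j+6})w$, where $g=(S_{j+6}-S_{j-4})w$. The last piece does not contribute to $\Delta_j(b_jw)$, and $\Delta_jg=w_j$. We have
\[
\big(\Delta_j\dv(b_jg)-b_j\cdot\nabla w_j\big)(y)=\int\nabla\phi_j(y-x)\cdot\big(b_j(x)-b_j(y)\big)g(x)\,\dd x.
\]
By \eqref{eq:b} and \eqref{eq:w3}, the $\LL^q$ norm of this function is at most
\[
C\|\nabla b_j\|_\infty\|g\|_q\le C2^{j(\sigma-\tau)}Z\omega_j.
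\]
The piece $S_{j-4}w$ is present only if $j\ge4$. It then interacts only with the terms $k_n*\mu$ of $b_j$ such that $n\ge j-2$. For these, \eqref{eq:w1} and $\|S_{j-4}w\|_\infty\le C$ give
\[
\|(k_n*\mu)S_{j-4}w\|_q\le\|k_n*w\|_q\|S_{j-4}w\|_\infty+\|k_n*u\|_\infty\|S_{j-4}w\|_q\le C2^{j\eta}Z\omega_j.
\]
This piece contributes at most $C2^{j(1+\eta)}Z\omega_j$.

\medskip\noindent\textsc{Step 4. Interaction of high frequencies.}
Let $j+5\le n\le J$ and $\widetilde w_n:=\widetilde\Delta_nw$. Comparing spectra, we find
\[
\Delta_j\big(w\,k_n*\mu\big)=\Delta_j\big(\widetilde w_n\,k_n*u\big)+\Delta_j\big(\widetilde w_n\,k_n*\widetilde w_n\big).
\]
By \eqref{eq:w3}, the terms containing $u$ contribute at most $C2^j\sum_{n>j}2^{-Mn}Z\omega_n\le CZ\omega_j$. For the other terms,
\[
\Delta_j\dv\big(\widetilde w_n\,k_n*\widetilde w_n\big)(y)=\iint\nabla\phi_j(y-x)\cdot k_n(z)\,\widetilde w_n(x)\,\widetilde w_n(x-z)\,\dd x\,\dd z.
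\]
In Case A, $k_n$ is odd, so $\nabla\phi_j(y-x)$ may be replaced by $\frac12[\nabla\phi_j(y-x)-\nabla\phi_j(y-x+z)]$. This difference has $\LL^1$ norm at most $C2^{2j}|z|$. In both cases, Young's inequality, \eqref{eq:kn} and \eqref{eq:w2} bound the $\LL^q$ norm by
\[
C2^{\iota j}\|\widetilde w_n\|_q\|\widetilde w_n\|_\infty\int|z|^{\iota-1}|k_n(z)|\,\dd z\le C2^{\iota j}\,2^{n(1+\eta-\iota)}(1+2^n\eps)^{-M}N^\delta\omega_n^2.
\]
We sum over $n$, treating the three terms of $\omega_n$ separately. For the first, $a+1-\iota\ge0$, and
\begin{align*}
2^{\iota j}N^{\delta-1}\sum_{n\le J}2^{n(a+1-\iota)}(1+2^n\eps)^{-M}&\le C2^{\iota j}JN^{\delta-1}\max\{\eps,\ell\}^{-(a+1-\iota)}\\
&\le C2^{\iota j}mN^{-\gamma}.
\end{align*}
The last step uses \eqref{eq:R} and $\ell\ge R$ in Case A, and the definition of $\gamma$ in Case B. For the second and third terms, \eqref{eq:small} gives
\begin{align*}
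2^{\iota j}e_N\sum_{n\le J}\big(N^\delta e_N2^{n(\iota-\sigma)}\big)2^{n(1+\eta-\sigma)}&\le C2^{\iota j}e_N,\\
2^{\iota j}N^\delta\eps^4\sum_{n>j}2^{n(1+\eta-\iota-2\kappa)}&\le C2^{j(1+\eta)}\eps^22^{-j\kappa}.
\end{align*}
Each of these three bounds is at most $C2^{j\sigma}\omega_j$. Since $1+\eta\le\sigma-\tau$, adding Steps 1 to 4 proves the lemma. \qed

\end{document}
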